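# Minimal C\*-dynamical systems with prescribed centre: a short proof by flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lledó and Vasselli constructed actions of a compact group on Cuntz–Pimsner algebras, and on twisted products of them, for which the fixed-point algebra has a prescribed centre and minimal relative commutant. We derive both of their minimality theorems from one elementary inequality: the distance of a homogeneous polynomial from the coefficient algebra is at most the norm of its commutator with a single flip unitary. The proof allows noncommutative coefficients, and it requires only that the representations have dimension at least two.

## 1. Statement and background

### The construction

Let $G$ be a compact group. Its representations are taken to be continuous, unitary, nonzero and finite-dimensional, and $\iota$ is the trivial one.

Let $\Gamma$ be the chain group of $G$ [BL]. We use only that $\Gamma$ is an abelian group in which each irreducible representation $D$ has a class $[D]$, and that
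$$[D]=[D_1]+\dots+[D_r]\quad\text{whenever } D\subset D_1\otimes\dots\otimes D_r .$$
In particular $[\iota]=0$ and $[\bar D]=-[D]$.

Fix a unital C\*-algebra $R$, an action $\alpha:\Gamma\to\operatorname{Aut}R$, and a set $\mathcal S$ of representations of $G$. Decompose each $V\in\mathcal S$ into irreducible summands and choose an orthonormal basis $(e_{V,i})$ adapted to the decomposition. Let $\gamma_{V,i}\in\Gamma$ be the class of the summand containing $e_{V,i}$.

Following [LV], let $F=F_{\mathcal S}$ be the universal C\*-algebra generated by a unital image of $R$ and elements $s_{V,i}$ subject to
$$s_{V,i}^*s_{V,j}=\delta_{ij}1,\qquad \sum_i s_{V,i}s_{V,i}^*=1, \tag{1}$$
$$s_{V,i}\,b=\alpha_{\gamma_{V,i}}(b)\,s_{V,i}\qquad(b\in R), \tag{2}$$
$$[s_{V,i},s_{V',j}]=[s_{V,i}^*,s_{V',j}]=0\qquad(V\ne V'). \tag{3}$$
The group $G$ acts on $F$ by automorphisms $\beta_g$ that fix $R$ and act as $V(g)$ on $H_V=\operatorname{span}_i s_{V,i}$. Put $A=F^G$.

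Let $\mathfrak H_V$ be the free right Hilbert $R$-module with orthonormal basis $(e_{V,i})$ and left action $b\,e_{V,i}=e_{V,i}\,\alpha_{-\gamma_{V,i}}(b)$. Relations (1) and (2) are the universal presentation of its Cuntz–Pimsner algebra [P, Theorem 3.12]. Thus $F_{\{V\}}=\mathcal O_{\mathfrak H_V}$.

A *Hilbert space in $F$* is the span of finitely many elements $\psi_i$ with $\psi_i^*\psi_j=\delta_{ij}1$. Its *support* is $\sum_i\psi_i\psi_i^*$. It *carries* $D$ if it is $\beta$-invariant and $\beta$ acts on it by a representation equivalent to $D$.

Finally, let $\mathfrak G_0$ be the set of representations $V$, on the spaces $\mathbb C^d$, such that

- $V$ has an irreducible subrepresentation of dimension or multiplicity at least $2$, and
- $\iota\subset V^{\otimes N}$ for some $N\ge1$.

**Theorem.**

**(a)** *The algebra $F$ exists. The algebras $R$ and $\mathcal O_{\mathfrak H_V}$, $V\in\mathcal S$, embed in $F$ and generate it. Each $H_V$ has support $1$ and carries $V$.*

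**(b)** *If $\dim V\ge2$ for all $V\in\mathcal S$, then*
$$A'\cap F=Z(A)=Z(R).$$

**(c)** *Let $V\in\mathfrak G_0$. An irreducible $D$ is carried by a Hilbert space in $\mathcal O_{\mathfrak H_V}$ if and only if $D\subset V^{\otimes n}$ for some $n$. This holds for every $D$ if $V$ is faithful and $\det V=1$. Every compact Lie group has such a $V\in\mathfrak G_0$.*

**(d)** *If $\mathcal S=\mathfrak G_0$, every irreducible representation is carried by a Hilbert space in $F$ of support $1$.*

### Previous results

For $R=\mathbb C$ and a single representation, the triviality of the relative commutant goes back to Doplicher and Roberts [DR]. Baumgärtel and Lledó [BL, Section 6] obtained minimal systems with nontrivial centre indirectly. The explicit systems above are due to Lledó and Vasselli [LV], whose three main theorems correspond to ours as follows.

- **Main Theorem 1** is (b) for abelian $R$ and $\mathcal S=\{V\}$ with $V\in\mathfrak G_0$, together with the assertion on Lie groups in (c).
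- **Main Theorem 2** is (a).
- **Main Theorem 3** is (a) and (b) for abelian $R$ and $\mathcal S=\mathfrak G_0$.

The Lie group clause in [LV] is worded as though it held for every $V\in\mathfrak G_0$, but its proof chooses $V$. The choice is necessary: for $V=\iota\oplus\iota$ the action is trivial. Part (c) says exactly which $V$ work.

The only proof I know of these minimality theorems is the original one. It uses Gelfand theory to show that $\mathfrak H_V$ is nonsingular, constructs an invariant isometry commuting with $R$, and invokes the relative commutant theorem of Doplicher, Pinzari and Zuccante [DPZ, Proposition 3.5]. A second argument, with products of invariant isometries and series in tensor products of bimodules, treats infinite families [LV, Section 5.2].

### What is new

The new point is the Lemma of Section 3, a finite computation that replaces both arguments. It treats one representation and arbitrary families at once. It uses no nonsingularity, invariant isometries or Hilbert module theory. Nor does it use the scalar case of the theorem, or any simplicity, nuclearity or uniqueness theorem for Cuntz algebras.

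As a result, (b) needs neither commutativity of $R$ nor the two conditions defining $\mathfrak G_0$. The remaining hypothesis cannot be omitted, since $\mathcal S=\{\iota\}$ gives $A=F=R\otimes C(\mathbb T)$. The "only if" in (c) is not in [LV], and (d) is obtained there only for $SU(2)$.

The tools are classical. The representation in Section 2 is Cuntz's twisted tensor product [C81], as in [LV]. The flips are those of [DR]; see [V, Section 3] for free bimodules. Compressions like (5), with an isometry commuting with $R$ in place of a word, appear in [DPZ, Proposition 3.4]. Detecting a nonzero degree by displacing a word goes back to [C77].

Sections 2 and 3 prove (a) and (b), and Section 4 proves (c) and (d). An appendix treats the supplementary regularity statement in [LV].

## 2. The algebra

**Proof of (a).** The universal algebra exists because the generators have bounded norm in all representations of the relations. By universality there are three actions on $F$:

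- the action $\beta$ of $G$, which respects (2) because $V(g)$ preserves each irreducible summand;
- the gauge action $\delta$ of $\mathbb T^{\mathcal S}$, which fixes $R$ and satisfies $\delta_z(s_{V,i})=z_Vs_{V,i}$;
- an extension of $\alpha$, still written $\alpha$, which fixes every $s_{V,i}$ and respects (2) because $\Gamma$ is abelian.

They are pointwise norm-continuous, as one checks on generators.

Let $\mathcal S_0\subset\mathcal S$ and $B=F_{\mathcal S_0}$. We show that $B\to F$ is injective. The cases $\mathcal S_0=\emptyset$ and $\mathcal S_0=\{V\}$ give the required embeddings.

Represent $B$ faithfully on a Hilbert space with a unitary representation $U$ of $\Gamma$ implementing $\alpha$, for example by a regular covariant representation. Put
$$X=\prod_{V\in\mathcal S\setminus\mathcal S_0}\{1,\dots,\dim V\}^{\mathbb N}.$$
Let $L_{V,i}$ be the isometry of $\ell^2(X)$ that prefixes $i$ to the $V$-th sequence. The $L_{V,i}$ satisfy (1) and (3). The $U_\gamma$ commute with each other and with the generators $s_{V,i}$ of $B$. Hence
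$$x\mapsto x\otimes1\quad(x\in B),\qquad s_{V,i}\mapsto U_{\gamma_{V,i}}\otimes L_{V,i}\quad(V\notin\mathcal S_0)$$
respects (1)–(3) and defines a representation of $F$ that is faithful on $B$. The assertions about $H_V$ hold by construction. ∎

**Words.** A *word* $w$ is a product of letters $s_{V,i}$, possibly empty, in which letters belonging to different $V$ may be commuted. Its *length* is the finitely supported vector $n=(n_V)$ counting the letters from each $V$. We write $[w]\in\Gamma$ for the sum of the classes of its letters.

The set $W_n$ of words of length $n$ is finite. For $u,v\in W_n$ and $b\in R$, the relations give
$$u^*v=\delta_{uv}1,\qquad \sum_{w\in W_n}ww^*=1,\qquad ub=\alpha_{[u]}(b)u. \tag{4}$$

Define the spaces of homogeneous polynomials
$$P_{m,n}=\Big\{\sum_{u\in W_m,\ v\in W_n}u\,b_{uv}\,v^*\ :\ b_{uv}\in R\Big\}.$$
Then $P_{m,n}^*=P_{n,m}$ and $P_{l,m}P_{m,n}\subset P_{l,n}$. Inserting $\sum_{w\in W_r}ww^*=1$ shows that $P_{m,n}\subset P_{m+r,n+r}$. So the $P_{m,n}$ span a dense \*-subalgebra of $F$, and finitely many of them with the same degree $m-n$ lie in a single one.

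Finally, put
$$\rho_n(x)=\sum_{u\in W_n}uxu^*,\qquad \theta_n=\sum_{u,v\in W_n}uv\,(vu)^* .$$
The $\rho_n$ are unital endomorphisms with $\rho_m\rho_n=\rho_{m+n}$, and the *flips* $\theta_n$ are self-adjoint unitaries. They satisfy
$$\rho_n(x)\,u=ux,\qquad \theta_n\,vu=uv\qquad(u,v\in W_n).$$
Neither $\rho_n$ nor $\theta_n$ depends on the choice of orthonormal basis of $\operatorname{span}W_n$, on which $\beta$ and $\delta$ act unitarily. Hence every $\rho_m(\theta_n)$ is fixed by $\beta$ and $\delta$.

## 3. Minimality

Assume that $\dim V\ge2$ for all $V\in\mathcal S$.

**Lemma.** *For every $y\in P_{m,n}$ there is a gauge-invariant self-adjoint unitary $\tau\in A$ such that*
$$\operatorname{dist}(y,R)\le\|y-\tau y\tau\|.$$

*Proof.* Write $y=\sum u\,b_{uv}v^*$. For words $w,w'$ of equal length, (4) gives
$$\rho_m(w')^*\,y\,\rho_n(w)=\sum u\,(w'^*b_{uv}w)\,v^*=\delta_{ww'}\,\alpha_{-[w]}(y). \tag{5}$$
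So the contraction $\Phi(x)=\rho_m(w)^*x\rho_n(w)$ sends $y$ to $\alpha_{-[w]}(y)$, which has the same distance from $R$ as $y$. It therefore suffices to choose $w$ and $\tau$ with $\Phi(\tau y\tau)\in R$.

*Case $m=n$.* Take $\tau=\theta_n$ and any $w\in W_n$. Then
$$\tau\rho_n(w)=\sum_{u\in W_n}\theta_n\,uwu^*=\sum_{u\in W_n}wuu^*=w.$$
Hence $\Phi(\tau y\tau)=w^*yw=b_{ww}\in R$.

*Case $m\neq n$.* Replacing $y$ by $y^*$ if necessary, choose $V$ with $c=m_V-n_V>0$. Write $s_i=s_{V,i}$, and let $\rho$ and $\theta$ be the endomorphism and flip for the length consisting of one $V$-letter. Take
$$w=s_2s_1^{c+1},\qquad \tau=\rho^{m_V}(\theta).$$
The first two letters of $w$ differ and its last two agree. Thus $\theta w=w':=s_1s_2s_1^{c}\ne w$, whereas $\rho^c(\theta)w=w$. By (3), $\tau=\rho_m(\theta)=\rho_n(\rho^c(\theta))$, so
$$\tau\rho_m(w)=\rho_m(w'),\qquad \tau\rho_n(w)=\rho_n(w).$$
Hence $\Phi(\tau y\tau)=\rho_m(w')^*y\rho_n(w)=0$ by (5). ∎

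**Proof of (b).**

*Step 1: $A'\cap F\subset R$.* Let $x\in A'\cap F$ and consider its Fourier coefficients
$$E_k(x)=\int_{\mathbb T^{\mathcal S}}z^{-k}\,\delta_z(x)\,dz,\qquad k\in\bigoplus_{\mathcal S}\mathbb Z .$$
The contraction $E_k$ is the identity on $P_{m,n}$ if $m-n=k$, and is zero on $P_{m,n}$ otherwise. So for $\varepsilon>0$ there is $y$ in some $P_{m,n}$ with $\|E_k(x)-y\|<\varepsilon$.

The unitary $\tau$ given by the Lemma commutes with $x$ and is gauge-invariant, so it commutes with $E_k(x)$. Therefore
$$\operatorname{dist}(E_k(x),R)\le\varepsilon+\|y-\tau y\tau\|\le3\varepsilon .$$
Thus $E_k(x)\in R$ for all $k$. If $\varphi\in F^*$ vanishes on $R$, all Fourier coefficients of the continuous function $z\mapsto\varphi(\delta_z(x))$ vanish, so $\varphi(x)=0$. By Hahn–Banach, $x\in R$.

*Step 2: $Z(R)$ commutes with $A$.* Averaging over $G$ shows that $A$ is the closed span of the elements $ba$, where $b\in R$ and
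$$a=\int_G\beta_g(uv^*)\,dg$$
for words $u,v$. It suffices to show that each such $a$ commutes with $R$.

Let $D_1,\dots,D_p$ and $D'_1,\dots,D'_q$ be the irreducible summands of the spaces $H_V$ that contain the successive letters of $u$ and $v$. Then $a$ lies in the invariant space
$$K=\operatorname{span}\,D_1\cdots D_p\,(D'_1\cdots D'_q)^* .$$
Put $\gamma=[u]-[v]$. By (2), $ab=\alpha_\gamma(b)a$ for all $b\in R$. As a representation, $K$ is a quotient of $\bigotimes_iD_i\otimes\bigotimes_j\overline{D'_j}$, so all its irreducible constituents have class $\gamma$. If $a\ne0$, then $\mathbb Ca\cong\iota$ is one of them, so $\gamma=0$ and $ab=ba$.

Since $R\subset A$, the two steps give
$$Z(R)\subset Z(A)\subset A'\cap F\subset R'\cap R=Z(R).\qquad∎$$

## 4. The Hilbert spectrum

**Proof of (c).** Here $\mathcal S=\{V\}$. The Hilbert space $H_n=\operatorname{span}W_n$ carries $V^{\otimes n}$, so its invariant subspaces carry all subrepresentations of $V^{\otimes n}$. This proves "if".

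We use two standard facts [BtD, III.4.1 and III.4.4]. A compact Lie group has a faithful representation $V_0$. If $V$ is faithful, every irreducible occurs in some $V^{\otimes k}\otimes\bar V^{\otimes l}$.

If $V$ is faithful of dimension $d$ and $\det V=1$, then $\bar V\cong\Lambda^{d-1}V\subset V^{\otimes(d-1)}$. So every irreducible occurs in a tensor power of $V$. The representation $V_0\oplus\bar V_0\oplus\iota\oplus\iota$ is faithful, has determinant $1$ and belongs to $\mathfrak G_0$.

For "only if", let $\psi$ be an isometry in a Hilbert space carrying $D$, and let
$$\Pi=\dim D\int_G\overline{\operatorname{tr}D(g)}\,\beta_g\,dg$$
be the spectral projection of $D$. Since $\Pi\psi=\psi$, there is a polynomial $y$ with $\|\Pi y-\psi\|<1$.

As $V\in\mathfrak G_0$, there is an isometry $S\in H_N\cap A$ with $N\ge1$. For large $p$ we have $yS^p\in\sum_{n\ge0}H_nR$. The element $\Pi(yS^p)=(\Pi y)S^p$ is at distance less than $1$ from the isometry $\psi S^p$, so it is nonzero. Hence $\Pi H_n\neq0$ for some $n$, that is, $D\subset V^{\otimes n}$. ∎

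**Proof of (d).** Given $D$, take $V=D\oplus\bar D\oplus\iota\oplus\iota\in\mathfrak G_0$. Let $H,\bar H\subset H_V$ be the first two summands, and let $e\in A$ be the support of $H$. An invariant unit vector in $\operatorname{span}H\bar H\cong D\otimes\bar D$ is an isometry in $A$ with range projection at most $e$. Writing $\sim$ for Murray–von Neumann equivalence over $A$, we get $e\sim1\oplus p$ for some projection $p$.

The two generators $t_1,t_2$ belonging to $\iota\oplus\iota\in\mathfrak G_0$ lie in $A$ and commute with $e$. Hence $1\sim1\oplus1$ and $e\sim e\oplus e$. Therefore
$$e\sim1\oplus1\oplus p\sim e\oplus1\sim e\oplus e\oplus(1-e)\sim1 .$$
Choose $a\in A$ with $a^*a=e$ and $aa^*=1$. Then $aH$ carries $D$ and has support $1$. ∎

## Appendix: regularity

Theorem 5.14 of [LV], the version of Main Theorem 3 in the body of that paper, adds that the system is *regular*. Let $R$ be abelian and $\mathcal S=\mathfrak G_0$. An invariant Hilbert space $H$ of support $1$, with orthonormal basis $(\psi_i)$, induces the endomorphism $\rho_H(a)=\sum_i\psi_ia\psi_i^*$ of $A$. Regularity asks for a choice $\sigma\mapsto H_\sigma$ of inducing spaces such that $H_{\sigma\sigma'}=\operatorname{span}H_\sigma H_{\sigma'}$.

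The argument in [LV] addresses the spaces $H_V$ and their products. We prove regularity for a larger class: the endomorphisms induced by all invariant Hilbert spaces of support $1$ in the subalgebra $O$ generated by the $s_{V,i}$.

The Lemma and Step 1, applied to polynomials with scalar coefficients, give $A'\cap O=\mathbb C1$. Suppose that $H,K\subset O$ and $\rho_H=\rho_K$. Then $K^*H\subset A'\cap O=\mathbb C1$. Since $K$ has support $1$, this gives $H\subset K$, and $H=K$ by symmetry. Thus the multiplicative map $H\mapsto\rho_H$ is injective, and its inverse is the required choice.

Some restriction on the class is necessary. If all invariant Hilbert spaces of support $1$ in $F$ are admitted, a multiplicative choice forces $R=\mathbb C$, as we now show.

For a unitary $u\in A$, part (b) gives $u^*H_{\operatorname{Ad}u}\subset R$. Hence $H_{\operatorname{Ad}u}=\mathbb C\,u\chi(u)$ for a homomorphism $\chi:U(A)\to U(R)/\mathbb T$. For $f\in U(R)$ we have $\operatorname{Ad}f=\operatorname{Ad}1$, so $\chi(f)=f^{-1}\mathbb T$.

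On projections of $A$, the map $\lambda(p)=\chi(fp+1-p)$ is unitarily invariant and turns orthogonal sums into products. With $t_i$ as in the proof of (d), put $p_i=t_it_i^*$ and $q_i=t_2p_it_2^*$. Each of $p_2,q_1,q_2$ is orthogonal and equivalent to $p_1$, hence unitarily equivalent to it. So $\lambda$ takes the same value on all four projections, and $p_2=q_1+q_2$ forces this value to be trivial. Then $\chi(f)=\lambda(p_1+p_2)$ is trivial, so every $f\in U(R)$ is a scalar.
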